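\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\title{Resilient Hamiltonicity in random subgraphs of powers of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that for every $\eps>0$ there is a constant $C$ with the following property. If each edge of the $k$th power of an $n$-cycle is retained independently with probability $p\ge C\log n/k$, then with high probability every spanning subgraph which keeps at least a $(1/2+\eps)$-proportion of the retained edges at each vertex is Hamiltonian. This confirms a conjecture of Lang, M\"uyesser, Schacht and Schildkraut. Both the constant $1/2$ and the order of $p$ are best possible. We deduce the corresponding result for percolated random geometric graphs on the circle.
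\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Once a graph is known to be Hamiltonian, one can ask how many edges have to be deleted at each vertex in order to destroy all its Hamilton cycles. Call a spanning subgraph $H$ of a graph $G$ an \emph{$\alpha$-subgraph} if $d_H(v)\ge \alpha d_G(v)$ for every vertex $v$. Dirac's theorem~\cite{dirac} implies that all $(1/2+\eps)$-subgraphs of a large complete graph are Hamiltonian. Sudakov and Vu~\cite{sv} began the systematic study of such \emph{local resilience} statements for sparser graphs. Lee and Sudakov~\cite{ls} showed that with high probability all $(1/2+\eps)$-subgraphs of the random graph $G(n,p)$ are Hamiltonian when $p\ge C\log n/n$, for a suitable $C=C(\eps)$. Versions for the random graph process are due to Montgomery~\cite{mont} and to Nenadov, Steger and Truji\'c~\cite{nst}, and a version for pseudorandom graphs was obtained in~\cite{dklmps}.

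The host graphs in these results are very good expanders. The $k$th power $C_n^k$ of a cycle, in which two elements of $\mathbb{Z}_n$ are adjacent if their distance is at most $k$, is far from being one when $k$ is much smaller than $n$. Nevertheless, Espuny D\'iaz, Lichev and Wesolek~\cite{elw} conjectured that every spanning subgraph of $C_n^k$ of minimum degree at least $k+1$ is Hamiltonian. Lang, M\"uyesser, Schacht and Schildkraut~\cite{lmss} recently proved this asymptotically: if $k$ is large compared to $1/\eps$, then all $(1/2+\eps)$-subgraphs of $C_n^k$ are Hamiltonian. They proposed the following common generalization of their theorem and that of Lee and Sudakov. We write $F_p$ for the random subgraph of a graph $F$ which contains each edge independently with probability $p$.

\begin{conj}[{\cite[Section~1.3]{lmss}}]\label{conj}
Let $\eps>0$, let $k$ be sufficiently large and let $n\ge k$. If $p\gg\log n/k$, then with high probability every $(1/2+\eps)$-subgraph of $(C_n^k)_p$ is Hamiltonian.
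\end{conj}

The two theorems above are the extreme cases $p=1$ and $k\ge (n-1)/2$. We are not aware of an earlier result in the range between them. Our main theorem covers the whole range.

\begin{thm}\label{main}
For every $\eps>0$ there is a constant $C$ such that the following holds whenever $k<n/2$ and $C\log n/k\le p\le 1$. With probability at least $1-3/n$, every spanning subgraph $H$ of $(C_n^k)_p$ with $\delta(H)\ge(1+\eps)pk$ contains a Hamilton cycle.
\end{thm}

Theorem~\ref{main} allows edges to be deleted both before and after the random sampling.

\begin{cor}\label{cor:conj}
For every $\eps>0$ there is a constant $C$ such that the following holds whenever $k\le n$ and $C\log n/k\le p\le 1$. Let $\alpha,\beta\le 1$ be positive with $\alpha\beta\ge 1/2+\eps$, and let $F$ be an $\alpha$-subgraph of $C_n^k$. Then with high probability every $\beta$-subgraph of $F_p$ is Hamiltonian.
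\end{cor}

The case $\alpha=1$ proves Conjecture~\ref{conj}. The case $\beta=1$ is an approximate analogue, for powers of cycles, of the theorem of Krivelevich, Lee and Sudakov~\cite{kls} on random subgraphs of Dirac graphs.

The questions in~\cite{elw} arose from random geometric graphs. Let $T(n,r)$ be obtained by choosing $n$ points of the circle $\mathbb{R}/\mathbb{Z}$ independently and uniformly, and joining those at distance at most $r$. The case $p=1$ of the next result was conjectured in~\cite{elw} and proved in~\cite{lmss}.

\begin{cor}\label{cor:rgg}
For every $\eps>0$ there is a constant $C$ such that, if $r\le 1/2$ and $pnr\ge C\log n$, then with high probability every $(1/2+\eps)$-subgraph of $T(n,r)_p$ is Hamiltonian.
\end{cor}

The proof in~\cite{lmss} uses the common neighbours of nearby vertices, whereas two vertices of our graphs may well have no common neighbour. The proof in~\cite{ls} rotates a long path until its possible endvertices fill more than half of the graph, and this does not help if the two ends are far apart on the cycle. We therefore rotate only inside small, relatively dense bipartite pieces of $H$, which we call junctions. All other vertices are covered, with no leftover, by paths which end in junctions. As in~\cite{lmss}, these paths come from matchings between random layers. To make the matchings perfect, we verify Hall's condition by a queueing argument.

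Inside a junction we use P\'osa's rotations~\cite{posa}, starting from a $2$-factor as Frieze~\cite{frieze} did for random bipartite graphs. We also use a union bound over sparse subgraphs, as in~\cite{bks,ls}, and the idea from~\cite{mont,nst} of closing a path with two new edges rather than one. Apart from Chernoff's bound and the theorems of Hall and Menger, the proof is self-contained. It says nothing about the exact conjecture of~\cite{elw}.

In Section~\ref{sec:ex} we explain why Theorem~\ref{main} is best possible, and in Section~\ref{sec:not} we derive the two corollaries. Section~\ref{sec:tools} collects the properties of the random graph that we need. Matchings and connecting paths are constructed in Section~\ref{sec:match}, and junctions in Section~\ref{sec:junc}. These are put together in Section~\ref{sec:proof}.

\section{Extremal examples}\label{sec:ex}

The constant $1/2$ cannot be reduced. Suppose that $G$ has $n$ vertices and minimum degree at least $C\log n$, where $C$ is large compared to $1/\eps$. Colour the vertices red and blue at random and keep only the monochromatic edges. By Chernoff's bound, with high probability the result is a disconnected $(1/2-\eps)$-subgraph of $G$.

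The bound on $p$ is best possible up to the value of $C$. Suppose that $k<n/2$ and $p\le\min\{1/2,\log n/(8k)\}$, and let $Z$ count the isolated vertices of $(C_n^k)_p$. Then $\mathbb{E}Z=n(1-p)^{2k}\ge ne^{-4pk}\ge\sqrt n$, while
\[
\operatorname{Var}Z\le \mathbb{E}Z+2kn(1-p)^{4k}\frac{p}{1-p}\le \mathbb{E}Z+\frac{4pk}{n}(\mathbb{E}Z)^2 .
\]
So with high probability $(C_n^k)_p$ itself has an isolated vertex.

\section{Notation and the proofs of Corollaries~\ref{cor:conj} and~\ref{cor:rgg}}\label{sec:not}

We write $V:=\mathbb{Z}_n$, and distances always refer to the cycle $C_n$. An \emph{interval} is a set of consecutive elements of $V$, possibly $V$ itself. For an interval $I$, we let $I^{+s}$ be the interval of all vertices at distance at most $s$ from $I$. The \emph{window} of a vertex $v$ is $W(v):=\{v-k,\dots,v+k\}$. Given a graph $F$ and sets $X,Y$ of vertices, $e_F(X,Y)$ is the number of ordered pairs $(x,y)\in X\times Y$ with $xy\in E(F)$, and $N_F(X)$ is the set of vertices with a neighbour in $X$.

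We use Chernoff's bound in the following form (see~\cite[Section~2.1]{jlr}). If $Z$ is a sum of independent random variables with values in $[0,1]$, or is hypergeometric, and $\mu=\mathbb{E}Z$, then
\begin{equation}\label{chernoff}
\mathbb{P}(|Z-\mu|\ge t)\le 2\exp\big(-t^2/(2\mu+t)\big).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Note that $\eps\le 1/2\le\alpha$. Put $k':=\min\{k,\lfloor (n-1)/2\rfloor\}$, so $k'\ge k/3$. Then $C_n^{k'}$ is obtained from $C_n^k$ by deleting a (possibly empty) matching. We may write $F_p=F\cap G$, where $G=(C_n^k)_p$. Since $\delta(F)\ge 2\alpha k'$, with high probability $\delta(F_p)\ge(2-\eps)\alpha pk'$. In this case every $\beta$-subgraph $H$ of $F_p$ satisfies
\[
\delta(H\cap C_n^{k'})\ge (2-\eps)(1/2+\eps)pk'-1\ge(1+\eps/2)pk'.
\]
Now apply Theorem~\ref{main} to $G\cap C_n^{k'}$, with $\eps/2$ in place of $\eps$.
\end{proof}

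\begin{proof}[Proof of Corollary~\ref{cor:rgg}]
We may assume that $\eps\le1/2$. By~\eqref{chernoff}, with high probability each arc of length $r$ which starts or ends at one of the points contains between $(1-\eps/10)nr$ and $(1+\eps/10)nr$ other points. Condition on such an outcome and number the points in cyclic order. Then $T(n,r)$ is a $(1-3\eps/10)$-subgraph of $C_n^k$, where $k:=\lceil(1+\eps/10)nr\rceil$. As $(1-3\eps/10)(1/2+\eps)\ge 1/2+\eps/2$, Corollary~\ref{cor:conj} applies.
\end{proof}

\section{Pseudorandomness and other tools}\label{sec:tools}

From now on $k<n/2$, $K:=C_n^k$ and $d:=pk\ge C\log n$. We may assume that $\eps<1$. Put $\gamma:=\eps/10$ and fix constants
\[
1/C\ll\xi\ll\nu\ll 1/L\ll\theta\ll\kappa\ll\rho\ll\eps ,
\]
where $L$ is an odd integer. This means that each constant is sufficiently small in terms of those to its right. Since $n>k\ge d\ge C\log n$, all of $n$, $k$ and $d$ are large. We also put
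\[
\lambda:=\frac{1-60\rho}{L+2},\qquad\text{so that}\qquad \frac{1}{2L}\le\lambda\le\frac1L .
\]

\begin{lemma}\label{upper}
Let $F$ be a graph on $V$ and let $q\in[0,1]$ satisfy $q\Delta(F)\le 3d$. With probability at least $1-1/n$, all $X,Y\subseteq V$ satisfy
\[
e_{F_q}(X,Y)\le q\,e_F(X,Y)+\xi d(|X|+|Y|).
\]
\end{lemma}

\begin{proof}
Fix $X$ and $Y$ with $s:=|X|+|Y|\ge1$. Then $e_{F_q}(X,Y)/2$ is a sum of independent variables with values in $[0,1]$, and its mean is at most $3ds/4$. By~\eqref{chernoff}, the inequality fails with probability at most $2e^{-\xi^2ds/8}$. There are at most $(2n)^s$ choices of $(X,Y)$ for each $s$, so a union bound completes the proof.
\end{proof}

By~\eqref{chernoff} and Lemma~\ref{upper}, with probability at least $1-2/n$ the graph $G=K_p$ has the following properties.
\begin{itemize}
\item[(G1)] Every vertex $v$ has at most $(1+\xi)d$ neighbours in each of the sets $\{v+1,\dots,v+k\}$ and $\{v-k,\dots,v-1\}$. In particular, $\Delta(G)\le3d$.
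\item[(G2)] All $X,Y\subseteq V$ satisfy $e_G(X,Y)\le p\,e_K(X,Y)+\xi d(|X|+|Y|)$.
\end{itemize}
We mostly combine (G2) with the trivial bound $e_K(X,Y)\le|X||Y|$.

We also need to bound the number of edges of $G$ in certain sets of pairs which depend on $G$, but only through a small part of it. A \emph{test} is an interval $I$ with $|I|\le3k$, together with a function $f$ which maps each set $\Gamma$ of pairs of vertices of $I$ to another such set $f(\Gamma)$. We say that $G$ \emph{passes} the test if
\[
|E(G)\cap f(\Gamma)|\le p|f(\Gamma)|+\theta dk
\]
for every $\Gamma\subseteq E(G[I])$ with $|\Gamma|\le\nu dk$.

\begin{lemma}\label{tests}
For any fixed family of at most $n^{10k}$ tests, the probability that $K_p$ passes all of them is at least $1-1/n$.
\end{lemma}

\begin{proof}
Fix a test $(I,f)$ and a set $\Gamma$ with $|\Gamma|\le\nu dk\le\theta dk/2$. There are at most $5k^2$ pairs in $I$. The number of edges of $K_p$ in $f(\Gamma)\setminus\Gamma$ is independent of the event $\Gamma\subseteq E(K_p)$, and its mean is at most $p|f(\Gamma)|\le 5dk$. So by~\eqref{chernoff}, the probability that $\Gamma$ makes $K_p$ fail the test is at most $p^{|\Gamma|}\cdot2e^{-\theta^2dk/44}$. Moreover,
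\[
\sum_\Gamma p^{|\Gamma|}\le\sum_{j\le\nu dk}\frac{(5dk)^j}{j!}\le(5e/\nu)^{\nu dk}.
\]
As $\nu\ll\theta$ and $n^{10k}\le e^{10dk/C}$, a union bound gives the result.
\end{proof}

For the rest of the paper, $G$ denotes a spanning subgraph of $K$ which satisfies (G1) and (G2), and $H$ is a spanning subgraph of $G$ with $\delta(H)\ge(1+\eps)d$. Call a set $Q\subseteq V$ \emph{$q$-typical} if
\begin{itemize}
\item $\big||N_H(v)\cap Q\cap I|-q|N_H(v)\cap I|\big|\le\xi d$ for every vertex $v$ and every interval $I$, and
\item $\big||Q\cap I|-q|I|\big|\le\xi k$ for every interval $I$ with $|I|\le10k$.
\end{itemize}

\begin{lemma}\label{typical}
Let $q_1,\dots,q_s\ge0$ have sum $1$, where $s\le L+55$. Then there is a partition of $V$ into sets $Q_1,\dots,Q_s$ such that each $Q_i$ is $q_i$-typical.
\end{lemma}

\begin{proof}
Assign the vertices independently, choosing $Q_i$ with probability $q_i$. There are $O(sn^3)$ conditions. By~\eqref{chernoff} and (G1), each of them fails with probability at most $2e^{-\xi^2d/21}$.
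\end{proof}

\section{Perfect matchings and connecting paths}\label{sec:match}

The one-dimensional geometry enters our verification of Hall's condition through the following lemma. A Hall-type statement for dense subgraphs of $K$ is also an important step in~\cite{lmss}. We need a bipartite version which tolerates small errors.

\begin{lemma}\label{queue}
Let $S\subseteq X\subseteq V$ and $B\subseteq Y\subseteq V$, where $|X|=|Y|$. Suppose that $s,h\ge0$ are such that
\begin{itemize}
\item[(a)] $|B\cap W(x)|>s+h$ for all $x\in S$;
\item[(b)] $|S\cap W(y)|\le s$ for all $y\in Y\setminus B$;
\item[(c)] $|X\cap(I+k)|\le|Y\cap I|+h$ for every interval $I$.
\end{itemize}
Then $|S|\le|B|$.
\end{lemma}

\begin{proof}
Regard the four sets as periodic subsets of $\mathbb{Z}$. As $|X|=|Y|$, condition (c) then holds for intervals of any length. Start with an empty queue and do the following at each time $t=0,1,2,\dots$. First, if $t+k\in S$, then $t+k$ joins the back of the queue. Next, if $t\in B$ and the queue is non-empty, then its front element leaves. Let $q(t)$ be the length of the queue after this, and put $q(-1):=0$.

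Suppose that $|S|>|B|$. Then $q$ is unbounded, so there is a first time $t_1$ with $q(t_1)>s+h$. An element $x$ which joins at time $x-k\le t_1$ has at most $s+h$ elements in front of it. By (a), it has left by the end of step $x+k$. Hence
\[
q(t)\le|S\cap W(t)|\qquad\text{for all } 0\le t\le t_1 .
\]
Let $t_0<t_1$ be maximal with $q(t_0)\le s$, and let $I:=\{t_0+1,\dots,t_1\}$. For every $t\in I$ we have $|S\cap W(t)|\ge q(t)>s$, so $t\notin Y\setminus B$ by (b). Thus an element leaves at every time in $Y\cap I$. Now (c) gives
\[
q(t_1)\le q(t_0)+|X\cap(I+k)|-|Y\cap I|\le s+h,
\]
a contradiction.
\end{proof}

To transfer this to the sparse graph $H$, we first match the vertices whose neighbourhood is not representative of their window. Put $\sigma:=\eps/50$.

\begin{lemma}\label{matching}
Let $X,Y\subseteq V$ be disjoint sets of equal size such that
\begin{itemize}
\item[(M1)] each vertex of $X$ has at least $(1+\eps/2)\lambda d$ $H$-neighbours in $Y$, and vice versa;
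\item[(M2)] $|X\cap I|$ and $|Y\cap I|$ differ from $\lambda|I|$ by at most $\sigma\lambda k$ for every interval $I$ with $|I|\le2k+1$;
\item[(M3)] $\big||X\cap I|-|Y\cap I|\big|\le\sigma\lambda k$ for every interval $I$.
\end{itemize}
Then $H[X,Y]$ has a perfect matching.
\end{lemma}

\begin{proof}
Let $S\subseteq X$ and $B:=N_H(S)\cap Y$. By Hall's theorem it suffices to show that $|S|\le|B|$. Put $A:=X\setminus S$ and $T:=Y\setminus B$, so that $N_H(T)\cap X\subseteq A$. Define
\begin{align*}
S'&:=\{x\in S:|B\cap W(x)|<(1+\eps/4)\lambda k\},\\
T'&:=\{y\in T:|A\cap W(y)|<(1+\eps/4)\lambda k\}.
\end{align*}
Consider any $Z\subseteq S'$ and let $N:=N_H(Z)\cap Y\subseteq B$. By (M1) and (G2),
\[
(1+\eps/2)\lambda d|Z|\le e_G(Z,N)\le(1+\eps/4)\lambda d|Z|+\xi d(|Z|+|N|),
\]
and so
\begin{equation}\label{expand}
|Z|\le\frac{8\xi}{\eps\lambda}|N|\le|N|.
\end{equation}
Hence $S'$ can be matched into $B$. In the same way, $T'$ can be matched into $A$. Let $M$ be the union of these two vertex-disjoint matchings. If $Z$ lies in an interval with at most $4k+1$ vertices, then $|N|\le7k$, and~\eqref{expand} gives $|Z|\le\sigma\lambda k$. The same holds for subsets of $T'$. Since every edge joins vertices at distance at most $k$, it follows that
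\begin{equation}\label{sparse}
\text{every interval $I$ with $|I|\le2k+1$ meets at most $2\sigma\lambda k$ edges of $M$.}
\end{equation}

Obtain $X_1,Y_1,S_1,B_1$ from $X,Y,S,B$ by deleting the vertices of $M$. Then $|X_1|=|Y_1|$ and $|S|-|B|=|S_1|-|B_1|$. We check the hypotheses of Lemma~\ref{queue} for these sets, with $s:=\lambda k$ and $h:=9\sigma\lambda k$. If $x\in S_1=S\setminus S'$, then~\eqref{sparse} gives
\[
|B_1\cap W(x)|\ge(1+\eps/4-2\sigma)\lambda k>s+h.
\]
If $y\in Y_1\setminus B_1=T\setminus T'$, then (M2) gives
\[
|S_1\cap W(y)|\le\lambda(2k+1)+\sigma\lambda k-(1+\eps/4)\lambda k\le s.
\]
Finally, let $I$ be an interval. The quantity $|X_1\cap(I+k)|-|X_1\cap I|$ is the difference between the numbers of vertices of $X_1$ in two intervals of size $k$. By (M2) and~\eqref{sparse} it is at most $4\sigma\lambda k$. By~\eqref{sparse} again, at most $4\sigma\lambda k$ edges of $M$ have exactly one end in $I$, so (M3) gives $|X_1\cap I|-|Y_1\cap I|\le5\sigma\lambda k$. This proves (c). Thus $|S_1|\le|B_1|$, as required.
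\end{proof}

The next lemma joins every vertex of a small set to a given larger set nearby.

\begin{lemma}\label{link}
Let $I$ be an interval with $2k+1\le|I|\le6k$, let $Q$ be $\rho$-typical and put $R:=Q\cap I^{+k}$. Let $Z,T\subseteq I\setminus R$ be disjoint, with $|Z|\le\theta k$ and $|T|\ge\gamma\kappa k/2$. Then $H$ contains $|Z|$ disjoint paths from $Z$ to $T$ whose inner vertices lie in $R$.
\end{lemma}

\begin{proof}
Otherwise, by Menger's theorem, some set $S$ with $|S|<|Z|$ separates $Z$ from $T$ in $H':=H[Z\cup R\cup T]$. Let $X$ be the set of vertices which can be reached from $Z\setminus S$ in $H'-S$. So $X\cap T=\emptyset$.

We first show that $X':=X\cap I$ is large. By (G1), every vertex has at least $\eps d/2$ $H$-neighbours in each half of its window. For $v\in I$ one of these halves lies in $I$, so $v$ has at least $\eps\rho d/3$ neighbours in $R\cap I$. If $v\in X'$, then these neighbours lie in $X'\cup(S\setminus Z)$. As $|S\setminus Z|<|Z\setminus S|\le|X'|$, this set has size at most $2|X'|$. Now (G2) gives
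\[
\eps\rho d|X'|/3\le2p|X'|^2+3\xi d|X'|,
\]
and hence $|X'|\ge\eps\rho k/7$.

Split $I$ into at most $6/\rho$ consecutive intervals, called \emph{cells}, of size between $\rho k$ and $2\rho k$. Call a cell \emph{heavy} if it contains at least $\theta k$ vertices of $X$. We have just seen that some cell is heavy.

Let $D$ be any set of at least $\theta k$ vertices in one cell, and let $N:=N_H(D)\cap R$. Then $|N|\le3k$, so
\[
((1+\eps)\rho-\xi)d|D|\le e_G(D,N)\le p|D||N|+\xi d(|D|+3k).
\]
It follows that
\begin{equation}\label{half}
|N_H(D)\cap R|\ge(1+\eps/2)\rho k.
\end{equation}

Now let $I_1$ be a heavy cell, and let $I_2$ be equal or adjacent to $I_1$. Put $D_1:=X\cap I_1$ and $D_2:=(I_2\cap(R\cup T))\setminus(X\cup S)$. Suppose that $|D_2|\ge\theta k$. The interval $(I_1\cup I_2)^{+k}$ contains at most $(2+4\rho)\rho k+\xi k$ vertices of $R$. So by~\eqref{half}, more than $\theta k\ge|S|$ vertices of $R$ have neighbours in both $D_1$ and $D_2$. One of them avoids $S$, and this puts a vertex of $D_2$ into $X$, a contradiction.

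Thus $|D_2|<\theta k$. In particular $|X\cap I_2|\ge|R\cap I_2|-2\theta k\ge\theta k$, so $I_2$ is heavy too. Hence all cells are heavy, and each contains fewer than $\theta k$ vertices of $T\setminus S$. But then $|T|\le(6/\rho+1)\theta k<\gamma\kappa k/2$, a contradiction.
\end{proof}

\section{Junctions}\label{sec:junc}

A \emph{junction} in $H$ consists of disjoint sets $A,B$ and subsets $A^0\subseteq A$, $B^0\subseteq B$ such that
\begin{itemize}
\item $A\cup B$ lies in an interval with at most $3k$ vertices;
\item $|A|=|B|=:m\ge\kappa k$;
\item each vertex of $A$ has at least $(1/2+\gamma)pm$ $H$-neighbours in $B^0$, and each vertex of $B$ has at least $(1/2+\gamma)pm$ $H$-neighbours in $A^0$.
\end{itemize}
We call $A^0$ and $B^0$ the \emph{cores}, and the other vertices of $A\cup B$ the \emph{terminals}. Junctions can be found everywhere.

\begin{lemma}\label{exist}
Let $I$ be an interval of size $\lceil\rho k\rceil$, and let $Q,Q'$ be disjoint $\rho$-typical sets. Then $H$ has a junction with $A\subseteq Q\cap I$, $B\subseteq Q'\cap I^{+k}$ and $m=\lceil2\kappa k\rceil$, which has at least $\gamma\kappa k/2$ terminals on each side.
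\end{lemma}

\begin{proof}
Let $\hat A:=Q\cap I$ and $\hat B:=Q'\cap I^{+k}$. Then $|\hat A|\ge\rho^2k/2$ and $\rho k\le|\hat B|\le(2+2\rho)\rho k$. Each vertex of $\hat A$ has at least $((1+\eps)\rho-\xi)d\ge(1/2+3\gamma)p|\hat B|$ neighbours in $\hat B$. Choose $A'\subseteq\hat A$ and $B'\subseteq\hat B$ to maximize
\[
e_H(A',B')-(1/2+2\gamma)p|A'||B'|.
\]
The maximum is at least $\gamma p|\hat A||\hat B|$. By (G2) it is at most $p|A'||B'|/2+3\xi dk$. Hence $|A'||B'|\ge\gamma|\hat A||\hat B|$, and so $|A'|\ge\gamma|\hat A|\ge m$ and $|B'|\ge\gamma|\hat B|\ge m$. By maximality, each vertex of $A'$ has at least $(1/2+2\gamma)p|B'|$ neighbours in $B'$, and each vertex of $B'$ has at least $(1/2+2\gamma)p|A'|$ neighbours in $A'$.

Choose $A^0\subseteq A'$ and $B^0\subseteq B'$ of size $m-\lfloor\gamma m/2\rfloor$ uniformly at random. Each vertex of $A'\cup B'$ expects at least $(1/2+3\gamma/2)pm$ neighbours in the opposite core. As $pm\ge\kappa C\log n$, by~\eqref{chernoff} there is an outcome in which they all have at least $(1/2+\gamma)pm$. Extend the cores to sets $A\subseteq A'$ and $B\subseteq B'$ of size $m$.
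\end{proof}

Our next aim is to find Hamilton cycles in junctions. For this we specify a family of tests, which does not depend on $G$ or $H$.

Fix an interval $I$ with $|I|\le3k$, disjoint sets $A,B\subseteq I$ of equal size $m$, subsets $A^0\subseteq A$ and $B^0\subseteq B$, and a sequence $P$ of distinct vertices of $A\cup B$. Let $\Gamma$ be a set of pairs in $I$. A \emph{$\Gamma$-rotation} of a sequence $x_1\dots x_\ell$ replaces it by
\begin{itemize}
\item $x_{i-1}\dots x_1x_i\dots x_\ell$, where $3\le i<\ell$, $x_i\in B^0$ and $x_1x_i\in\Gamma$, or by
\item $x_1\dots x_ix_\ell\dots x_{i+1}$, where $1<i\le\ell-2$, $x_i\in A^0$ and $x_ix_\ell\in\Gamma$.
\end{itemize}
Let $\cP(\Gamma)$ consist of $P$ and all sequences obtainable from $P$ by repeated $\Gamma$-rotations. Let $\cR(\Gamma)$ be the set of all $(a,b)\in A\times B$ such that some sequence in $\cP(\Gamma)$ starts with $a$ and ends with $b$. Write $P_{ab}$ for the lexicographically first such sequence, and put $Y_a:=\{b:(a,b)\in\cR(\Gamma)\}$. For $a\in A$ define
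\[
\Phi_a(\Gamma):=\{bx: b\in Y_a,\ x\in A^0,\text{ and $x$ has a successor on $P_{ab}$ which lies in $Y_a$}\}.
\]
Note that $|\Phi_a(\Gamma)|\le|Y_a|^2$. Also define
\[
\Psi(\Gamma):=\{ab:a\in A,\ |Y_a|>m/2,\ b\in B\setminus Y_a\}.
\]
Let $\cF$ be the family of all tests $(I,\Phi_a)$ and $(I,\Psi)$ which arise in this way. Then $|\cF|\le n^2\cdot5^{3k}\cdot n^{3k+1}\cdot(n+1)\le n^{10k}$. So by Lemma~\ref{tests}, with probability at least $1-1/n$ the graph $G=K_p$ also satisfies the following.
\begin{itemize}
\item[(G3)] $G$ passes every test in $\cF$.
\end{itemize}

\begin{lemma}\label{junction}
Suppose that $G$ satisfies {\rm(G3)}. Let $(A,B,A^0,B^0)$ be a junction in $H$ and let $J:=H[A,B]$. Let $M$ be a set of disjoint pairs of terminals which covers equally many vertices of $A$ and of $B$. Then the multigraph $J+M$, obtained by adding these pairs as new edges, has a Hamilton cycle containing $M$.
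\end{lemma}

\begin{proof}
Suppose that it does not.

\medskip
\noindent\emph{Step 1: a $2$-factor.}
Let $S$ be a non-empty subset of one side of $J$, and let $N$ be a subset of the other side with $|N|\le|S|$. If each vertex of $S$ has at least $(1/2+\gamma)pm-1$ neighbours in $N$, then (G2) gives $(1/2+\gamma)pm-1\le p|N|+2\xi d$, and so
\begin{equation}\label{big}
|N|>m/2.
\end{equation}
Applying this to the two sides of a component shows that $J$ is connected.

Now let $J'$ be obtained from $J$ by deleting a matching and equally many terminals from each side. If Hall's condition fails in $J'$, then there is a set $S$ on one of the two sides with $|N_{J'}(S)|<\min\{|S|,m/2\}$. This contradicts~\eqref{big}, so $J'$ has a perfect matching. In particular, there is a perfect matching $F_1$ of $J-V(M)$, and a perfect matching $F_2$ of $J-F_1$. Then $M+F_1+F_2$ is a $2$-regular spanning subgraph of $J+M$. (We allow cycles of length two.)

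\medskip
\noindent\emph{Step 2: longest paths.}
A \emph{configuration} is a spanning subgraph of $J+M$ which contains $M$, and whose components are cycles and one path that starts in $A$ and ends in $B$. We obtain a configuration by deleting an edge of $F_2$ from $M+F_1+F_2$. Call a path \emph{optimal} if it is as long as possible among the paths of configurations. We claim that if an optimal path has ends $a\in A$ and $b\in B$, then
\begin{equation}\label{stuck}
\text{all $J$-neighbours of $a$ and $b$ lie on the path, and $ab\notin E(J)$.}
\end{equation}
Indeed, every vertex on a cycle is incident with an edge of $J$ on that cycle. So if $a$ or $b$ has a neighbour $y$ on a cycle, we can open this cycle by deleting an edge of $J$ at $y$ and attach it to the path. This gives a configuration with a longer path, which is impossible. In particular, the path has more than two vertices. If $ab\in E(J)$, we can therefore close it into a cycle, which is not spanning by assumption. As $J$ is connected, there is an edge $xy\in E(J)$ from this cycle to another one. Add $xy$, and delete an edge of $J$ at each of $x$ and $y$ from the two cycles. Again we obtain a configuration with a longer path. This proves~\eqref{stuck}.

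Fix an optimal path $P$, viewed as a sequence starting in $A$, and use the notation introduced before the lemma. If $\Gamma\subseteq E(J)$, then a $\Gamma$-rotation deletes an edge at a core vertex. This edge belongs to $J$ rather than to $M$. So all members of $\cP(\Gamma)$ are optimal paths from $A$ to $B$.

\medskip
\noindent\emph{Step 3: rotations in a sparse subgraph.}
Put $\eta:=\nu/20$, and note that $e(J)\le3dm$ and $m\le3k/2$. By Markov's inequality, \eqref{chernoff}, Lemma~\ref{upper} and (G2), the edge set $\Gamma_0$ of $J_\eta$ has the following properties with positive probability:
\begin{itemize}
\item $|\Gamma_0|\le\nu dk/2$;
\item every vertex of $J$ has at least $\eta pm/2$ $\Gamma_0$-neighbours in the opposite core;
\item $e_{\Gamma_0}(X,Y)\le\eta p|X||Y|+2\xi d(|X|+|Y|)$ for all $X,Y$.
\end{itemize}
Fix such a $\Gamma_0$. Let $P'$ be any optimal path, and let $Z\subseteq A$ be the set of first vertices of the paths obtainable from $P'$ by $\Gamma_0$-rotations of the first type (including $P'$ itself).

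Let $y\in B^0$ be a $\Gamma_0$-neighbour of some $z\in Z$. By~\eqref{stuck}, $y$ is an inner vertex of $P'$. Suppose that neither of its neighbours on $P'$ lies in $Z$. Then no rotation ever changes the edges at $y$. On a path starting with $z$, the predecessor of $y$ is either $z$, or it becomes the first vertex after one more rotation. In both cases it lies in $Z$, a contradiction.

So $|N_{\Gamma_0}(Z)\cap B^0|\le2|Z|$, and therefore $\eta pm|Z|/2\le2\eta p|Z|^2+6\xi d|Z|$. This gives $|Z|\ge m/5$. The same argument applies to the other end of $P'$. Consequently, whenever $\Gamma_0\subseteq\Gamma\subseteq E(J)$,
\begin{equation}\label{rows}
\text{at least $m/5$ of the sets $Y_a$ are non-empty, and each of these has size at least $m/5$.}
\end{equation}

\medskip
\noindent\emph{Step 4: closing the path.}
Put $\tau:=2m^2/(\nu dk)$. Starting with $\Gamma:=\Gamma_0$, add edges of $J$ to $\Gamma$ one at a time, as long as there is one which increases $|\cR(\Gamma)|$ by at least $\tau$. At most $m^2/\tau=\nu dk/2$ edges are added. So the final set $\Gamma$ satisfies $|\Gamma|\le\nu dk$ and
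\begin{equation}\label{gain}
\sum_{e\in E(J)}|\cR(\Gamma\cup\{e\})\setminus\cR(\Gamma)|\le\tau e(J)\le9m^2/\nu .
\end{equation}

Call $a\in A$ \emph{poor} if $0<|Y_a|\le m/2$, and \emph{rich} if $|Y_a|>m/2$. Suppose that $a$ is poor. By (G3) and~\eqref{rows}, the number of edges of $J$ between $Y_a$ and $A^0$ which do not belong to $\Phi_a(\Gamma)$ is at least
\[
(1/2+\gamma)pm|Y_a|-p|Y_a|^2-\theta dk\ge\gamma pm^2/5-\theta dk\ge\gamma pm^2/10 .
\]
Let $e=bx$ be such an edge, where $b\in Y_a$. By~\eqref{stuck}, $x$ is an inner vertex of $P_{ab}$. Its successor $y$ does not lie in $Y_a$, and in particular $y\ne b$. Rotating $P_{ab}$ with $e$ shows that $(a,y)\in\cR(\Gamma\cup\{e\})\setminus\cR(\Gamma)$. So each poor vertex contributes at least $\gamma pm^2/10$ to the sum in~\eqref{gain}. Hence the number of poor vertices is at most
\[
\frac{90}{\gamma\nu p}=\frac{90k}{\gamma\nu d}\le\frac m{10}.
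\]

By~\eqref{rows}, the number $u$ of rich vertices is thus at least $m/10$. By~\eqref{stuck}, every edge of $J$ at a rich vertex belongs to $\Psi(\Gamma)$. Since $|\Psi(\Gamma)|\le um/2$, property (G3) gives
\[
(1/2+\gamma)pmu\le pmu/2+\theta dk .
\]
So $\gamma m^2/10\le\theta k^2$, which is impossible as $m\ge\kappa k$ and $\theta\ll\kappa$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

With probability at least $1-3/n$ the graph $G=K_p$ satisfies (G1)--(G3). We fix such a $G$ and show that every spanning subgraph $H$ with $\delta(H)\ge(1+\eps)d$ is Hamiltonian. We will place junctions at regular distances around the cycle, and cover all other vertices by paths between terminals. Lemma~\ref{junction} will then join these paths into one cycle.

\medskip
\noindent\emph{Step 1: the junctions.}
Split $V$ into consecutive intervals $I_1,\dots,I_r$, called \emph{blocks}, of size between $k$ and $2k$. Indices of blocks are taken modulo $r$. Each set $I_b^{+3k}$ meets at most $12$ of the others. So we can colour the blocks with $13$ colours such that these sets are disjoint for blocks of the same colour. By Lemma~\ref{typical}, we can partition $V$ into
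\begin{itemize}
\item $\lambda$-typical sets $Q_0,\dots,Q_{L+1}$,
\item four $\rho$-typical sets for each of the $13$ colours, and
\item one $8\rho$-typical set $Q_*$.
\end{itemize}
For each $b$, apply Lemma~\ref{exist} to a subinterval of $I_b$ and the first two sets of its colour. This gives a junction $(A_b,B_b,A_b^0,B_b^0)$ inside $I_b^{+k}$. Let $R_b$ and $R_b'$ be the intersections of $I_b^{+3k}$ with the other two sets of this colour. All the sets $A_b,B_b,R_b,R_b'$ are pairwise disjoint.

Put $N_b:=\lceil\lambda|I_b|+\xi k\rceil$. For each $0\le j\le L+1$ and each $b$, add at most $3\xi k$ vertices of $Q_*\cap I_b$ to $Q_j$. As $\xi\ll 1/L\ll\rho$, we can do this so that the resulting sets $V_0',\dots,V_{L+1}'$ are disjoint and satisfy
\begin{equation}\label{equal}
|V_j'\cap I_b|=N_b\qquad\text{for all $j$ and $b$.}
\end{equation}
In addition, choose a vertex $z_b\in Q_*\cap I_b$ which lies in none of these sets.

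\medskip
\noindent\emph{Step 2: linking the outer layers to the junctions.}
Note that $N_b+1\le\theta k$. For each $b$ we apply Lemma~\ref{link} twice, with $I:=I_b^{+2k}$. The first application joins the vertices of $(V_0'\cap I_b)\cup\{z_b\}$ to distinct terminals in $A_b$, by paths through $R_b$. The second joins the vertices of $(V_{L+1}'\cap I_b)\cup\{z_{b-1}\}$ to distinct terminals in $B_b$, by paths through $R_b'$. We call these paths \emph{links}. They are disjoint, except that two links start at each $z_b$. They use $N_b+1$ terminals on each side of the $b$th junction.

Let $U$ be the set of vertices which lie in no junction, no link and no set $V_j'$. Since $L$ is odd, there is an integer $0\le i<L$ such that $L$ divides $|U|+2i$. Move $i$ unused terminals from each of $A_1$ and $B_1$ to $U$. What remains of the first junction is still a junction, and now $L$ divides $|U|$.

\medskip
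\noindent\emph{Step 3: covering the remaining vertices.}
List $U$ in cyclic order and cut the list into groups of $L$ consecutive vertices. For $1\le j\le L$, let $E_j$ consist of the $j$th vertices of the groups. For each group whose first vertex lies in $I_b$, put an unused terminal of $A_b$ into a set $E_0$ and an unused terminal of $B_b$ into a set $E_{L+1}$. There are enough terminals for this, since at most $2k/L+1$ groups start in $I_b$ and $1/L\ll\theta\ll\kappa$. Define the \emph{layers} $V_j:=V_j'\cup E_j$ for $0\le j\le L+1$. They are disjoint and have equal size.

We check that consecutive layers satisfy the hypotheses of Lemma~\ref{matching}. Property (M1) holds because $Q_j\subseteq V_j$, and every vertex has at least $((1+\eps)\lambda-\xi)d$ neighbours in $Q_j$.

In what follows, all implicit constants are absolute. As $U$ avoids $Q_0,\dots,Q_{L+1}$, each block contains $O(\rho k)$ vertices of $U$. For every interval $I$ and every $1\le j\le L$, the number $|E_j\cap I|$ is within $1$ of $|U\cap I|/L$. In particular, an interval with $O(k)$ vertices contains $O(\rho\lambda k)$ vertices of $E_1$. For $j\in\{0,L+1\}$ there is a bijection from $E_1$ to $E_j$ which moves each vertex by at most $3k$. Hence, for all $0\le j\le L+1$ and all intervals $I$,
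\[
|E_j\cap I|=|U\cap I|/L+O(\rho\lambda k).
\]
If $|I|\le2k+1$, then the right-hand side is $O(\rho\lambda k)$, while $|V_j'\cap I|=\lambda|I|+O(\xi k)$. Since $\rho\ll\eps$, this gives (M2). An arbitrary interval $I$ consists of whole blocks and at most two parts of blocks. So~\eqref{equal} implies that $|V_j'\cap I|-|V_{j+1}'\cap I|=O(\xi k)$, and (M3) follows as well.

Thus there is a perfect matching between $V_j$ and $V_{j+1}$ for each $0\le j\le L$. These matchings form disjoint paths from $V_0$ to $V_{L+1}$ which cover all the layers. Together with the links, they yield a collection $\mathcal{Q}$ of disjoint paths in $H$ with the following properties.
\begin{itemize}
\item[(i)] The ends of the paths are terminals, and every path has an inner vertex. The inner vertices of the paths are exactly the vertices outside the junctions.
\item[(ii)] For each $b$, the sets $A_b$ and $B_b$ contain equally many ends of paths.
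\item[(iii)] For each $b$, the path through $z_b$ joins $A_b$ to $B_{b+1}$.
\end{itemize}

\medskip
\noindent\emph{Step 4: forming a single cycle.}
Let $T_b$ be the set of ends of paths of $\mathcal{Q}$ in $A_b\cup B_b$. Call a spanning subgraph $F_b$ of $H[A_b,B_b]$ \emph{admissible} if the vertices of $T_b$ have degree one in $F_b$ and all others have degree two. Admissible subgraphs exist: by (ii) we can apply Lemma~\ref{junction} with an arbitrary pairing of $T_b$. By (i), for any choice of admissible subgraphs the union $F$ of $\mathcal{Q}$ and $F_1,\dots,F_r$ is a $2$-factor of $H$. Choose them so that $F$ has as few cycles as possible.

Fix $b$. The graph $F-E(F_b)$ consists of cycles which avoid $A_b\cup B_b$, isolated vertices, and paths which pair up the vertices of $T_b$. Apply Lemma~\ref{junction} with this pairing as $M$, and replace $F_b$ by the edges of the resulting Hamilton cycle which are not in $M$. These edges form an admissible subgraph. The replacement does not affect the cycles avoiding $A_b\cup B_b$, and it turns all the others into a single cycle. By the choice of $F$, the set $A_b\cup B_b$ must therefore already lie on one cycle of $F$.

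By (iii), this cycle is the same for all $b$. By (i), it contains every other vertex too. So $F$ is a Hamilton cycle of $H$. \qed

\end{document}
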